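\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,times,microtype}

\newenvironment{proof}{\noindent {\bf Proof:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\NP}{\mathsf{NP}}

\title{On Restricted Max-Min Fair Allocation with Few Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the restricted max-min fair allocation (Santa Claus) problem, indivisible weighted items are given to agents who are interested in them, and the smallest total weight received should be as large as possible. The best published polynomial-time ratio is $4+\delta$. Every ratio below $2$ is $\NP$-hard, even in the $(1,\epsilon)$-restricted case, where all weights are $1$ or $\epsilon$.

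We determine the exact threshold for the $(1,\epsilon)$-restricted case when an arbitrarily small constant fraction of the agents may be exempted. For every fixed $\eta>0$, a deterministic polynomial-time algorithm gives at least $\opt/2$ to all but an $\eta$ fraction of the agents. For small enough $\eta$, giving them more than $\opt/2$ is $\NP$-hard. For arbitrary weights the same algorithm achieves $\opt/2.7$. In both cases the exempted agents can still be guaranteed $\opt/(4+\delta)$. Alternatively, we can compute a lottery in which every single agent reaches the larger value with probability at least $1-\eta$.

We do not improve the ratio for the case in which no agent is exempted.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{restricted max-min fair allocation problem} has a set $A$ of $n$ agents and a set $B$ of $m$ indivisible items. Item $j$ has a rational weight $w_j>0$, and agent $i$ is interested in a subset $B_i\subseteq B$. An \emph{allocation} is a family of disjoint sets $M_i\subseteq B_i$, and the \emph{value} of agent $i$ is $w(M_i)=\sum_{j\in M_i}w_j$. An agent with value at least $T$ is \emph{$T$-satisfied}. We write $\opt$ for the largest $T$ such that some allocation makes every agent $T$-satisfied.

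Bez\'akov\'a and Dani~\cite{BD05} proved that no ratio below $2$ is achievable in polynomial time unless $\mathsf{P}=\NP$. They also obtained the following additive guarantee, by rounding the assignment LP.

\begin{fact}[Additive Rounding~\cite{BD05}]\label{fact:bd}
Given $T\le\opt$, one can find in polynomial time an allocation in which every agent has value at least $T-\max_j w_j$.
\end{fact}

Multiplicative guarantees have mostly come from the configuration LP of Bansal and Sviridenko~\cite{BS06}. Feige~\cite{Fei08} showed that its integrality gap is constant. Asadpour, Feige and Saberi~\cite{AFS12} bounded the gap by $4$ using the alternating trees of Haxell~\cite{Hax95}. Annamalai, Kalaitzis and Svensson~\cite{AKS17} made this local search run in polynomial time, and later work brought the polynomial-time ratio down to $4+\delta$~\cite{CM19,DRZ20}. Topological methods bound the gap by $3.534$~\cite{HS23} and by $3.4$~\cite{BH26}, but they give no efficient way of finding an allocation.

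\subsection{The $(1,\epsilon)$-Restricted Problem and Outliers}

An instance is \emph{$(1,\epsilon)$-restricted} if every weight is $1$ (a \emph{heavy} item) or $\epsilon\in(0,1)$ (a \emph{light} item). Chan, Tang and Wu~\cite{CTW18} showed that the hardness factor $2$ persists for every $\epsilon\le 1/2$. They bounded the integrality gap by $3$, and gave a $(3+4\epsilon)$-approximation in quasi-polynomial time and a $9$-approximation in polynomial time. Haxell and Szab\'o~\cite{HS23} improved the gap bound for most parameters, and their bound drops below $2.479$ as $\epsilon$ becomes small relative to the LP value. The question behind this line of work is whether $2$ is the true answer.

We study this question when a few agents, the \emph{outliers}, may fall short. The relaxation goes back to Golovin~\cite{Gol05}. For arbitrary additive utilities, he showed how to give $\opt/k$ to a $1-1/k$ fraction of the agents. Davies, Guruswami and Ren~\cite{DGR25} recently returned to it. They proved that, for some constants $\eta,\delta>0$, giving $(1-\delta)\opt$ to a $1-\eta$ fraction is $\NP$-hard. Golovin's ratio grows as the fraction of outliers shrinks. To our knowledge, for a small fraction of outliers, no polynomial-time guarantee for restricted instances was known beyond those that hold for all agents.

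\subsection{Summary of Our Results}

Our main result attains the ratio $2$ for every constant fraction of outliers. It can be applied on top of any other algorithm, in which case the outliers keep the guarantee of that algorithm.

\begin{theorem}[Ratio $2$]\label{th:two}
For every fixed $\eta\in(0,1)$ there is a deterministic polynomial-time algorithm for $(1,\epsilon)$-restricted instances that gives value at least $\opt/2$ to at least $(1-\eta)n$ agents. If the algorithm is also given an allocation of minimum value $f$, then in its output every agent has value at least $\min\{f,(1-\eta)\opt/2\}$.
\end{theorem}

The degree of the polynomial does not depend on $\epsilon$. The next theorem shows that the ratio cannot be improved. It also lowers the threshold $(1-\delta)\opt$ of~\cite{DGR25} to $\opt/2$.

\begin{theorem}[Inapproximability]\label{th:hard}
There is a constant $\eta_0>0$ such that, for every rational $\epsilon\in(0,1/2]$, it is $\NP$-hard to find an allocation for a $(1,\epsilon)$-restricted instance in which at least $(1-\eta_0)n$ agents have value larger than $\opt/2$.
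\end{theorem}

For arbitrary weights we obtain a ratio well below both the algorithmic bound $4+\delta$ and the non-constructive bound $3.4$, which concern all agents.

\begin{theorem}[Arbitrary Weights]\label{th:general}
Theorem~\ref{th:two} holds for all restricted instances, with $\opt/2.7$ in place of $\opt/2$.
\end{theorem}

Take $\eta\le 1/4$ and start from the allocation of~\cite{CM19}. Then every agent receives $\opt/(4+\delta)$, and all but $\eta n$ agents receive $\opt/2.7$, or $\opt/2$ in the $(1,\epsilon)$-restricted case.

If no guarantee is required for the outliers, we can control who they are. We can also compete with allocations that have outliers of their own. For $A'\subseteq A$, let $\rho_T(A')$ be the largest number of agents of $A'$ that one allocation can make $T$-satisfied.

\begin{theorem}[Priorities]\label{th:priority}
Let $T>0$. Let $c=2.7$, or let $c=2$ if the instance is $(1,\epsilon)$-restricted and $T\le 2$. For every fixed $\eta\in(0,1)$, given an ordering $i_1,\dots,i_n$ of the agents, one can find in polynomial time a single allocation such that, for every $t$, at least $(1-\eta)\rho_T(\{i_1,\dots,i_t\})$ of the agents $i_1,\dots,i_t$ are $(T/c)$-satisfied.
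\end{theorem}

Ordering the agents by importance turns this into a polynomial-time approximation scheme for the total importance of the satisfied agents, with the threshold relaxed by the factor $c$. It also lets us spread the risk of being an outlier over all agents.

\begin{theorem}[Lotteries]\label{th:lottery}
Let $c=2$ for $(1,\epsilon)$-restricted instances and $c=2.7$ in general. For every fixed $\eta\in(0,1)$ one can compute in polynomial time a list of $O(\eta^{-2}\log (2n))$ allocations such that every agent is $(\opt/c)$-satisfied in at least a $1-\eta$ fraction of them.
\end{theorem}

Some allocation in such a list has at most $\eta n$ outliers. Hence the ratio $2$ is optimal here too.

\paragraph{What is not proved.}
The exponents of our running times grow exponentially as $\eta$ tends to $0$, so we cannot take $\eta<1/n$. Whether the ratio $2$ is achievable in polynomial time for \emph{all} agents remains open. For arbitrary weights with outliers, the threshold lies between $2$ and $2.7$.

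\paragraph{Technique.}
An alternating tree reserves items both for the bundles currently held and for the bundles that it hopes to insert. This double charge is what leads to the ratio $3$ in~\cite{CTW18}. We avoid the second charge by taking all new bundles from one optimal allocation, so that they are automatically disjoint. The cost is that the whole augmentation has to be found at once, and so it must involve a bounded number of new bundles.

Two observations make this possible. First, if a constant fraction of the agents is unsatisfied, a counting argument produces an augmentation of bounded \emph{depth}. Second, an agent that loses only a tiny part of its bundle need not be moved, which bounds the \emph{width}. Tiny losses accumulate, so we keep bundles slightly above the threshold and refill the depleted ones. A convex potential function shows that refilling terminates.

\subsection{Other Related Work}

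\paragraph{Unrestricted Allocation.}
When an item may have different weights for different agents, Chakrabarty, Chuzhoy and Khanna~\cite{CCK09} achieve the ratio $\tilde O(m^{\delta})$ in polynomial time for every fixed $\delta>0$. Our results do not cover that setting.

\paragraph{Earlier Ideas That We Use.}
Comparing a matching with a fixed family of disjoint edges, rather than with a fractional solution, underlies the theorem of Aharoni and Haxell~\cite{AH00}. The algorithms of~\cite{CTW18} are also analyzed against an integral optimum. Local search with exchanges of bounded size is classical for set packing~\cite{HuS89}. Handling large items by alternating paths follows~\cite{AKS17,CTW18}. Our prices for arbitrary weights are in the spirit of the weight functions of bin packing~\cite{JDUGG74} and of the modified item values in~\cite{CM19}. Theorem~\ref{th:lottery} follows from Theorem~\ref{th:priority} by multiplicative weights~\cite{AHK12}. Theorem~\ref{th:hard} applies the reduction of~\cite{BD05,CTW18} to a gap problem of Petrank~\cite{Pet94}.

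\section{Polynomial-Time Local Search}\label{sec:search}

In this section we describe and analyze the local search for instances with integer sizes. Section~\ref{sec:prices} brings the original instances into this form. Throughout, $L\ge2$ is an even integer that controls the accuracy.

\begin{definition}[Normalized Instance]
In a normalized instance every item is \emph{big} or \emph{small}. We are given an integer $\alpha\ge1$ and a number $\tau$. Every small item $j$ has an integer \emph{size} $s_j$ with $0\le s_j<\alpha$, and $W$ denotes the total size of the small items. A set $A^*\subseteq A$ is \emph{coverable} if some allocation gives every agent of $A^*$ either one big item or a set of small items of total size at least $\tau$.
\end{definition}

The aim is to give an agent a big item or small items of total size at least $\alpha$. We write $s(S)$ for the total size of a set $S$, and put
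\[
K=4L^2,\qquad \theta=\lfloor \alpha/K\rfloor,\qquad \beta=\alpha+L\theta,\qquad Q=(4K+1)^L .
\]
The value $\theta=0$ is allowed. Since $\alpha<K(\theta+1)$, we have
\begin{equation}\label{eq:par}
\alpha\le\beta\le\Big(1+\frac1{4L}\Big)\alpha
\qquad\text{and}\qquad 2\beta<4K(\theta+1).
\end{equation}

A set of small items is \emph{lean} if each of its proper subsets has size less than $\beta$. Subsets of a lean set are lean, and a lean set has size less than $\beta+\alpha\le2\beta$. A \emph{full bundle} is a lean set of size at least $\beta$. Every set of small items of size at least $\beta$ contains a full bundle.

\begin{definition}[Valid Prices]
Numbers $p_j\ge0$ on the small items, with $p(S)=\sum_{j\in S}p_j$, are \emph{valid prices} if
\begin{enumerate}[(P1)]
\item every lean set $S$ has $p(S)\le1$;
\item every set $D$ of small items with $s(D)>\tau-\beta$ has $p(D)\ge1-1/L$.
\end{enumerate}
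\end{definition}

Prices are used only in the analysis.

\begin{definition}[State]
A \emph{state} is an allocation in which every agent $i$ has exactly one of three labels.
\begin{itemize}
\item A \emph{matched} agent holds one big item and nothing else.
\item A \emph{supplied} agent holds a lean set $M_i$ with $s(M_i)\ge\alpha$. Its \emph{deficit} is $d_i=\max\{0,\beta-s(M_i)\}$, so $0\le d_i\le L\theta$.
\item A \emph{waiting} agent holds an arbitrary, possibly empty, set $M_i$ of small items.
\end{itemize}
Supplied and waiting agents are called \emph{unmatched}. Small items held by nobody are \emph{free}. For a set $Z$ of unmatched agents we write $M(Z)=\bigcup_{i\in Z}M_i$.
\end{definition}

\begin{theorem}\label{th:search}
Given a normalized instance that has valid prices, and given any state, one can compute in time $(n+m+W)^{O(Q)}$ a state whose set $U$ of waiting agents has the following properties.
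\begin{enumerate}[(i)]
\item Every agent of $U$ was waiting at the start and still holds the same items.
\item For every coverable set $A^*$,
\[
|U|\ \le\ |A\setminus A^*|+p(M(U))+\frac{4}{L}|A^*| .
\]
\end{enumerate}
\end{theorem}

\subsection{Moves}

Let $\ell\in\{0,2,\dots,L-2\}$. A supplied agent $i$ is \emph{$\ell$-rich} if $d_i\le\ell\theta$. An agent $i$ is \emph{$\ell$-needy} if it is waiting, or if it is supplied and $d_i>(\ell+2)\theta$.

\begin{definition}[Move]
An \emph{$\ell$-move} involves two sets $E$ and $N$ of at most $Q$ agents each. The set $E$ consists of unmatched agents and contains an $\ell$-needy agent. Every agent of $N$ is matched or belongs to $E$. The move has three steps.
\begin{enumerate}
\item The agents of $E$ give up their small items.
\item The big items are redistributed. The new matched agents are exactly the old matched agents and the agents of $E$, except for those in $N$.
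\item Every agent $i\in N$ becomes supplied with a full bundle contained in $B_i$. These bundles are disjoint. Each of their items is either free after step 1 or is taken from an $\ell$-rich agent outside $E$. No such agent loses total size more than $\theta$.
\end{enumerate}
\end{definition}

An $\ell$-rich agent that loses items keeps a lean set, and its deficit stays at most $(\ell+1)\theta\le L\theta$. Hence a move produces a state. No agent becomes waiting, and waiting agents outside $E$ are not touched.

The algorithm performs an $\ell$-move, for any $\ell$, as long as one exists. Property (i) is then immediate.

\subsection{Running Time}

\begin{lemma}[Finding a Move]\label{lem:find}
In time $(n+m+W)^{O(Q)}$ one can find a move or decide that none exists.
\end{lemma}

\begin{proof}
Enumerate $\ell$, $E$ and $N$. Steps 2 and 3 use different items, so they can be tested separately. Step 2 is a bipartite matching problem.

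For step 3, scan the usable small items, with the items of each $\ell$-rich agent outside $E$ placed consecutively. Each item is either skipped or given to an interested agent of $N$. A dynamic program records the size collected so far by each agent of $N$, and the size taken so far from the current holder, which may not exceed $\theta$. There are at most $(W+1)^{Q+1}$ such records after each item.

Step 3 is possible exactly when all agents of $N$ can reach size $\beta$ in this scan. In that case, shrink each collected set to a full bundle, and leave the unused items where they were after step 1.
\end{proof}

\begin{lemma}[Termination]\label{lem:term}
Let $\Lambda=8KQ$. The algorithm performs at most $(n+1)(nW\Lambda^L+1)$ moves.
\end{lemma}

\begin{proof}
A move in which $E$ contains a waiting agent reduces the number of waiting agents, so there are at most $n$ such moves. In any other move, $E$ contains a supplied agent with positive deficit, and so $\theta\ge1$. Define
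\[
\Phi=\sum_{i\text{ supplied}}\ \sum_{x=1}^{d_i}\Lambda^{\lceil x/\theta\rceil}.
\]
This is a non-negative integer. If there is a supplied agent, then $L\theta\le\alpha\le W$. Hence $\Phi\le nW\Lambda^L$.

Consider an $\ell$-move in which $E$ contains a supplied $\ell$-needy agent. Afterwards the agents of $E\cup N$ contribute nothing to $\Phi$. Before the move, the needy agent contributed at least $\theta\Lambda^{\ell+2}$, from the terms with $(\ell+1)\theta<x\le(\ell+2)\theta$.

The only contributions that grow are those of $\ell$-rich agents outside $E$. Their deficits stay at most $(\ell+1)\theta$, so each unit of size taken from them adds at most $\Lambda^{\ell+1}$. By~\eqref{eq:par}, the total size taken is at most
\[
2\beta Q<4K(\theta+1)Q\le\Lambda\theta .
\]
Thus $\Phi$ strictly decreases. So there are at most $nW\Lambda^L$ consecutive moves that leave the number of waiting agents unchanged.
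\end{proof}

Since $\Lambda^L=2^{O(Q)}$, the two lemmas give the running time in Theorem~\ref{th:search}.

\subsection{States Without a Move}

It remains to prove property (ii). Fix a state in which no move exists, and let $H$ be its matching between agents and big items. Fix a coverable set $A^*$ together with an allocation that covers it and gives nothing to the other agents. Let $H^*$ be the matching between agents and big items in that allocation. Each agent $i\in A^*$ not matched by $H^*$ has a set $S_i\subseteq B_i$ of small items with $s(S_i)\ge\tau$, and these sets are disjoint.

\paragraph{Alternating Paths.}
Let $a$ be an unmatched agent. Starting at $a$, follow edges of $H^*$ and of $H$ alternately for as long as possible. This gives a path $P_a$, possibly without edges, which is the component of $a$ in the graph $H\cup H^*$. Every agent on $P_a$ other than $a$ is matched by $H$. Hence the paths of different unmatched agents are vertex-disjoint. There are three cases.
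\begin{itemize}
\item The agent $a$ is \emph{open} if $P_a$ ends at a big item. That item is not used by $H$.
\item The agent $a$ is \emph{live} if $P_a$ ends at an agent $e(a)\in A^*$. Then $e(a)$ is not matched by $H^*$, so $S_{e(a)}$ is defined. It may happen that $e(a)=a$.
\item The agent $a$ is \emph{dead} if $P_a$ ends at an agent outside $A^*$.
\end{itemize}
At most $|A\setminus A^*|$ agents are dead. Every unmatched agent outside $A^*$ is dead, so at most $|A^*|$ agents are open or live.

\paragraph{Choosing a Level.}
The $L/2$ intervals $(\ell\theta,(\ell+2)\theta]$, for $\ell=0,2,\dots,L-2$, are disjoint. Choose $\ell$ so that at most $2|A^*|/L$ open or live supplied agents have their deficit in the corresponding interval. Define
\begin{itemize}
\item $R$, the set of open or live $\ell$-needy agents;
\item $Y$, the set of open or live $\ell$-rich agents;
\item $F$, the set of supplied agents outside $R\cup Y$.
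\end{itemize}
Every agent of $F$ is dead or has its deficit in the chosen interval. Every agent of $U\setminus R$ is dead. Since $F$ and $U$ are disjoint,
\begin{equation}\label{eq:frozen}
|R\cap U|-|F|\ \ge\ |U|-|A\setminus A^*|-\frac2L|A^*| .
\end{equation}

\paragraph{Layers.}
An agent $a\in R\cup Y$ is \emph{ready} for a set $X$ of small items if $a$ is open, or if $a$ is live and $s(S_{e(a)}\cap X)\ge\beta$. Let $X_0$ be the set of free items and let $Y_0=\emptyset$. For $t\ge1$ put
\[
Y_t=\{a\in Y: a\text{ is ready for }X_{t-1}\},\qquad X_t=X_0\cup M(Y_t).
\]
By induction, both sequences are increasing.

\begin{claim}[Bounded Augmentation]\label{cl:move}
No agent of $R$ is ready for $X_L$.
\end{claim}

\begin{proof}
Suppose that $a_0\in R$ is ready for $X_L$. We construct an $\ell$-move. Give $a_0$ depth $L+1$, and give the agents of $Y_t\setminus Y_{t-1}$ depth $t$, for $1\le t\le L$. An agent of depth $t$ is ready for $X_{t-1}$.

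Let $E_{L+1}=\{a_0\}$. For $t=L+1,L,\dots,1$ do the following.
\begin{enumerate}
\item For each live $a\in E_t$, choose a full bundle $C_a\subseteq S_{e(a)}\cap X_{t-1}$.
\item If $t>1$, let $E_{t-1}$ be the set of agents $b$ of depth $t-1$ such that the bundles chosen so far contain items of $M_b$ of total size more than $\theta$.
\end{enumerate}
Let $E=\bigcup_tE_t$ and $N=\{e(a):a\in E\text{ is live}\}$.

Sizes are integers, so each agent of $E_{t-1}$ accounts for size at least $\theta+1$ in the bundles chosen before it. Each of those bundles has size less than $2\beta$. By~\eqref{eq:par},
\[
|E_{t-1}|\le\frac{2\beta}{\theta+1}\sum_{t'\ge t}|E_{t'}|\le 4K\sum_{t'\ge t}|E_{t'}| .
\]
Hence $|N|\le|E|\le(4K+1)^L=Q$. Moreover $a_0\in E$ is $\ell$-needy, and each $e(a)$ is either $a$ itself or a matched agent.

For step 2 of the move, replace the edges of $H$ by the edges of $H^*$ on each of the disjoint paths $P_a$, $a\in E$. Every agent on these paths then has a big item, except for the agents of $N$. Agents off the paths are not affected.

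For step 3, give $C_a$ to $e(a)$. These bundles are disjoint because the sets $S_{e(a)}$ are. Each of their items is free or is held by an agent of $Y_L$, and all such agents are $\ell$-rich. Let $b\in Y_L\setminus E$ have depth $t$. Bundles chosen for agents of depth at most $t$ lie in $X_{t-1}$, which is disjoint from $M_b$. So everything that $b$ loses had already been chosen when $E_t$ was defined. As $b\notin E_t$, it loses size at most $\theta$.

We have constructed an $\ell$-move, which is a contradiction.
\end{proof}

\begin{proofof}{Theorem~\ref{th:search}}
Only (ii) is left. Let $Z_t=Y\setminus Y_t$ and fix $0\le t<L$. By definition and by Claim~\ref{cl:move}, no agent $a\in Z_{t+1}\cup R$ is ready for $X_t$. Each such agent is therefore live, and the set $D_a=S_{e(a)}\setminus X_t$ has size more than $\tau-\beta$. By (P2), $p(D_a)\ge1-1/L$.

The sets $D_a$ are disjoint. Every small item outside $X_t$ is held by a waiting agent or by a supplied agent in $Z_t\cup(R\setminus U)\cup F$. By (P1), each supplied agent holds price at most $1$. Hence
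\[
\Big(1-\frac1L\Big)\big(|Z_{t+1}|+|R|\big)\ \le\ |Z_t|+|R\setminus U|+|F|+p(M(U)).
\]
Using $|Z_{t+1}|+|R|\le|A^*|$ and then~\eqref{eq:frozen}, we obtain
\begin{align*}
|Z_t|-|Z_{t+1}|&\ \ge\ |R\cap U|-|F|-p(M(U))-\frac1L|A^*|\\
&\ \ge\ |U|-|A\setminus A^*|-p(M(U))-\frac3L|A^*| .
\end{align*}
The left-hand sides, summed over $t=0,\dots,L-1$, add up to at most $|Y|\le|A^*|$. So one of them is at most $|A^*|/L$, which gives (ii).
\end{proofof}

\section{Prices for Restricted Instances}\label{sec:prices}

We now normalize a restricted instance for a target $T$. This is the only place where the constants $2$ and $2.7$ arise. Besides validity we need one more property of the prices, which says that an agent noticeably below the threshold holds noticeably less than price $1$.

\begin{lemma}[Normalization]\label{lem:norm}
Let $T>0$. Let $c=2.7$, or let $c=2$ if the instance is $(1,\epsilon)$-restricted and $T\le2$. Call an item big if its weight is at least $T/c$. One can compute in polynomial time a unit $u>0$ and a normalized instance with these big items and with $W\le Km^2$, such that:
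\begin{enumerate}[(a)]
\item $\alpha u\ge T/c$, and $s_ju\le w_j$ for every small item $j$;
\item every set of small items of weight at least $T$ has size at least $\tau$;
\item there are valid prices that also satisfy the following for every $\varphi\in(0,1)$.
\begin{enumerate}
\item[(P3)] If $S$ is a set of small items with $s(S)<\alpha$, and every proper subset of $S$ has size less than $\varphi\alpha$, then $p(S)\le(1+\varphi)/2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

By (a), matched and supplied agents are $(T/c)$-satisfied. By (b), any set of agents that can be made $T$-satisfied simultaneously is coverable.

\subsection{Two Weights}

\begin{proofof}{Lemma~\ref{lem:norm} for $c=2$}
As $T\le2$, all heavy items are big. Put $u=\epsilon$, $\alpha=\lceil T/(2\epsilon)\rceil$ and $\tau=2\alpha-1$. Give every small item size $1$ and price $1/\beta$. If a small item exists, then $\epsilon<T/2$, so $\alpha\ge2$ and the sizes are indeed less than $\alpha$.

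Property (a) is clear, and $W\le m$. A set of small items of weight at least $T$ has at least $T/\epsilon>2(\alpha-1)$ elements, which gives (b).

A lean set has at most $\beta$ elements, so (P1) holds. If $|D|>\tau-\beta$, then $|D|\ge2\alpha-\beta$, and~\eqref{eq:par} gives
\[
p(D)\ge\frac{2\alpha}{\beta}-1\ge1-\frac1{2L}.
\]
This proves (P2). In the situation of (P3) we have $|S|\le\alpha-1$ and $|S|\le\varphi\alpha+1$. Adding these gives $|S|\le(1+\varphi)\alpha/2$, and (P3) follows because $\alpha\le\beta$.
\end{proofof}

\subsection{Arbitrary Weights}

With arbitrary weights a lean set can have size close to $2\beta$, so larger items must be priced at a discount. Define $g:[0,1]\to[0,1/2]$ by
\[
g(x)=\begin{cases}
\dfrac{x}{1+x}, & 0\le x\le 0.5,\\[2mm]
\dfrac13+\dfrac56\,(x-0.5), & 0.5\le x\le 0.7,\\[2mm]
\dfrac12, & 0.7\le x\le1 .
\end{cases}
\]

\begin{claim}[Upper Bound]\label{cl:upper}
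If $0\le y\le x$ and $x+y\le1$, then $g(x)\le x/(1+y)$.
\end{claim}

\begin{proof}
This is clear for $x\le0.5$. The function $x/(2-x)$ is convex on $[0,1]$, and at $x=0.5$ it has value $1/3$ and slope $8/9>5/6$. So for $x\ge0.5$ we have $g(x)\le x/(2-x)\le x/(1+y)$.
\end{proof}

\begin{claim}[Lower Bound]\label{cl:lower}
If $x_1,\dots,x_k\in[0,1]$ have sum at least $1.7$, then $\sum_ig(x_i)\ge1$.
\end{claim}

\begin{proof}
If two of the numbers are at least $0.7$, they contribute $1$. If none is, we use that $g(x)\ge2x/3$ on $[0,0.7]$, and that $\frac23\cdot1.7>1$.

Suppose that exactly one number is at least $0.7$. It contributes $1/2$. The others are less than $0.7$ and have sum at least $0.7$, and we show that they contribute at least $1/2$. If all of them are at most $0.4$, this follows from $g(x)\ge x/1.4$ on $[0,0.4]$.

Otherwise let $x\in(0.4,0.7)$ be one of them and put $y=0.7-x$. The remaining numbers have sum at least $y$. The function $z/(1+z)$ is increasing and subadditive, and it is at most $g(z)$ on $[0,1]$. So the remaining numbers contribute at least $y/(1+y)$. If $x\ge0.5$, then $y\le0.2$, and
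\[
g(x)+\frac y{1+y}\ge\frac13+\frac56(x-0.5)+\frac56y=\frac12 .
\]
On $[0.4,0.5]$ the expression $\frac{x}{1+x}+\frac{0.7-x}{1.7-x}$ is concave in $x$. Its values at the endpoints are $\frac{47}{91}$ and $\frac12$, so it is at least $\frac12$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:norm} for $c=2.7$}
Put $\alpha=Km$, $u=T/(2.7\alpha)$ and $\tau=2.7\alpha-m$. For a small item $j$ put
\[
s_j=\lfloor w_j/u\rfloor,\qquad x_j=s_j/\beta,\qquad p_j=g(x_j).
\]
Then $s_j<\alpha$ and $W\le Km^2$, and (a) holds. Rounding loses less than $1$ per item, which gives (b). We write $x(S)=s(S)/\beta$.

\emph{(P1).} Let $S$ be lean. If $|S|\le2$, then $p(S)\le1$ because $g\le1/2$. Otherwise let $y=\min_{j\in S}x_j$. Any two elements of $S$ form a proper subset, so $x_j+y\le1$ for every $j\in S$. Removing a smallest element shows that $x(S)<1+y$. By Claim~\ref{cl:upper}, $p(S)\le x(S)/(1+y)<1$.

\emph{(P2).} By~\eqref{eq:par}, and since $K=4L^2\ge8L$,
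\[
\frac\tau\beta\ge\Big(2.7-\frac1K\Big)\Big(1-\frac1{4L}\Big)\ge2.7-\frac1{8L}-\frac{2.7}{4L}\ge2.7-\frac1L .
\]
So $s(D)>\tau-\beta$ implies $x(D)\ge1.7-1/L$. Apply Claim~\ref{cl:lower} to the numbers $x_j$, $j\in D$, together with the number $1/L$. This gives $p(D)\ge1-g(1/L)\ge1-1/L$.

\emph{(P3).} If $|S|\le1$, then $p(S)\le1/2$. Otherwise let $y=\min_{j\in S}x_j$. We have $x(S)\le\min\{1,\varphi+y\}$, and $x_j+y\le x(S)\le1$ for every $j\in S$. By Claim~\ref{cl:upper},
\[
p(S)\le\frac{\min\{1,\varphi+y\}}{1+y}\le\frac1{2-\varphi}\le\frac{1+\varphi}2 .
\]
The middle inequality holds because the fraction is largest at $y=1-\varphi$. The last one is equivalent to $\varphi-\varphi^2\ge0$.
\end{proofof}

\section{Polynomial-Time Approximation Algorithms}\label{sec:alg}

\paragraph{Guessing the Optimum.}
Let $\nu$ be a common denominator of the weights, so that $\opt$ is a multiple of $1/\nu$ between $0$ and $w(B)$. For Theorems~\ref{th:two}, \ref{th:general} and~\ref{th:lottery} we give a procedure that takes a guess $T$ and meets the stated guarantee, with $T$ in place of $\opt$, whenever $T\le\opt$.

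That guarantee can be checked in polynomial time, and it is trivial for $T=0$. Binary search over the multiples of $1/\nu$ finds a successful guess $T$ such that either $T=w(B)$ or the guess $T+1/\nu$ fails. Then $T\ge\opt$, which suffices.

If the instance is $(1,\epsilon)$-restricted and $2<T\le\opt$, then Fact~\ref{fact:bd} already gives every agent at least $T-1>T/2$. So we may assume that Lemma~\ref{lem:norm} applies with the required value of $c$.

\medskip

\begin{proofof}{Theorems~\ref{th:two} and~\ref{th:general}}
Let $0<T\le\opt$, put $L=2\lceil4/\eta^2\rceil$, and normalize the instance by Lemma~\ref{lem:norm}. If no allocation is given, use the empty allocation and $f=0$. Let $f_T=\min\{f,(1-\eta)T/c\}$.

We build a starting state. First shrink each given set to an inclusion-minimal subset $M_i$ of weight at least $f_T$. Then label the agents as follows.
\begin{itemize}
\item If $M_i$ contains a big item, agent $i$ keeps only that item and is matched.
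\item Otherwise, if $s(M_i)\ge\alpha$, agent $i$ keeps an inclusion-minimal subset of size at least $\alpha$. This subset is lean, and $i$ is supplied.
\item Otherwise agent $i$ keeps $M_i$ and is waiting.
\end{itemize}
In the last case every proper subset of $M_i$ has weight less than $(1-\eta)T/c$. By Lemma~\ref{lem:norm}(a), its size is less than $(1-\eta)\alpha$. So (P3) gives $p(M_i)\le1-\eta/2$.

Now apply Theorem~\ref{th:search}. The whole set $A$ is coverable, and the agents that are still waiting hold their initial sets. Therefore
\[
|U|\le\Big(1-\frac\eta2\Big)|U|+\frac{4n}L ,
\]
and so $|U|\le8n/(\eta L)\le\eta n$. The agents outside $U$ have value at least $T/c$, and the agents in $U$ have value at least $f_T$. For fixed $\eta$ the numbers $K$ and $Q$ are constants, so the running time is polynomial.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:priority}}
Put $L=2\lceil2/\eta\rceil$ and normalize the instance once. Start with no agents. For $t=1,\dots,n$, add $i_t$ as a waiting agent with no items, and apply Theorem~\ref{th:search} to the agent set $A_t=\{i_1,\dots,i_t\}$, starting from the current state.

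Waiting agents hold nothing, so $p(M(U))=0$. There is a coverable set $A^*\subseteq A_t$ with $|A^*|=\rho_T(A_t)$. By property (ii), after round $t$ the number of matched or supplied agents is
\[
t-|U|\ \ge\ |A^*|-\frac4L|A^*|\ \ge\ (1-\eta)\rho_T(A_t).
\]
By property (i), none of these agents becomes waiting in a later round. Hence all of them are $(T/c)$-satisfied at the end.
\end{proofof}

\paragraph{Weighted Agents.}
Suppose that the agents have importances $v_{i_1}\ge\dots\ge v_{i_n}\ge0$, and put $v_{i_{n+1}}=0$. The total importance of a set $Z$ of agents equals
\[
\sum_{t=1}^n(v_{i_t}-v_{i_{t+1}})\,|Z\cap A_t| .
\]
So the $(T/c)$-satisfied agents in Theorem~\ref{th:priority} have at least $1-\eta$ times the total importance of any set of agents that can be made $T$-satisfied simultaneously.

\medskip

\begin{proofof}{Theorem~\ref{th:lottery}}
Let $0<T\le\opt$, and put $\xi=\eta/4$ and $r=\lceil\xi^{-2}\ln(2n)\rceil$. Start with $v_i=1$ for all agents and repeat the following $r$ times. Order the agents by non-increasing $v_i$, and add to the list the allocation given by Theorem~\ref{th:priority} with accuracy $\xi$. Then multiply $v_i$ by $1+\xi$ for every agent $i$ that is not $(T/c)$-satisfied in it.

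All agents can be made $T$-satisfied simultaneously. So in each round the unsatisfied agents have at most a $\xi$ fraction of the total importance, and the total grows by a factor of at most $1+\xi^2$. If an agent is unsatisfied in $k$ rounds, then
\[
e^{\xi k/2}\le(1+\xi)^k\le n(1+\xi^2)^r\le e^{2\xi^2r}.
\]
Hence $k\le4\xi r=\eta r$.
\end{proofof}

\section{Hardness of Allocation with Outliers}\label{sec:hard}

An instance of \emph{$3$-dimensional matching} consists of disjoint sets $V_1,V_2,V_3$ with $q$ elements each and a set $\mathcal T\subseteq V_1\times V_2\times V_3$ of triples. A matching is a set of pairwise disjoint triples.

\begin{fact}[Gap with Perfect Completeness~\cite{Pet94}]\label{fact:pet}
There are constants $\Delta$ and $\gamma>0$ such that, for instances in which every element lies in at most $\Delta$ triples, it is $\NP$-hard to distinguish the case that there is a matching of size $q$ from the case that every matching has size at most $(1-\gamma)q$.
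\end{fact}

\begin{proofof}{Theorem~\ref{th:hard}}
We use the construction of~\cite{BD05,CTW18}. For $z\in V_3$ let $d(z)$ be the number of triples containing $z$. We may assume that $d(z)\ge1$, since otherwise there is no matching of size $q$.

The agents are the triples, so $n\le\Delta q$. Every element of $V_1\cup V_2$ is a light item. For every $z\in V_3$ there are $d(z)-1$ heavy items. The agent $(x,y,z)$ is interested in $x$, in $y$, and in the heavy items of $z$. Put $\eta_0=\gamma/(2\Delta)$.

{\bf YES case.} Suppose there is a matching of size $q$. Give each of its triples its two light items. For every $z$, give one heavy item to each of the other $d(z)-1$ triples containing $z$. Since $2\epsilon\le1$, this shows that $\opt\ge2\epsilon$. So in an allocation as in the theorem, at most $\eta_0n$ agents have value at most $\epsilon$.

{\bf NO case.} Suppose that every matching has size at most $(1-\gamma)q$, and consider any allocation. For each $z\in V_3$ choose a triple containing $z$ that receives no heavy item. This is possible because $z$ has only $d(z)-1$ heavy items. A chosen triple with value larger than $\epsilon$ holds both of its light items, so the chosen triples with this property form a matching. Hence at least $\gamma q>\eta_0n$ agents have value at most $\epsilon$.

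Counting the agents of value at most $\epsilon$ therefore distinguishes the two cases of Fact~\ref{fact:pet}.
\end{proofof}

\end{document}
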